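\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\done}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Fr\'echet Differentiability in the Multidimensional\\ Multiphase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the weak solution of the multiphase Stefan problem, in any space dimension, depends on the density of the heat sources. Call a point of a phase boundary critical if, near it, the evolution is neither monotone in time nor transversal in space. We prove that the control-to-state map is Fr\'echet differentiable at every bounded source whose critical points project onto a set of zero capacity, and we derive the adjoint system, including a weak transmission condition on the free boundary. The capacity condition is sharp. No regularity of the free boundary is required at monotone points, so fronts may merge or vanish and mushy regions may form. For a body heated from rest by a source that does not decrease in time, we obtain, with no hypothesis on the solution, that the cost functional of the inverse Stefan problem is Fr\'echet differentiable for almost every final time. The proofs rest on a hidden convexity of monotone solutions and on a maximum principle with measure data.
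\end{abstract}

\section{Introduction}
\subsection{Introduction and Motivation}
Let $\Omega\subset\bb R^d$ be a bounded Lipschitz domain and $D=\Omega\times(0,T]$. After the Kirchhoff transformation, the temperature $v$ and the enthalpy $e$ of a medium with phase transition temperatures $v^1<\dots<v^J$ satisfy
\begin{equation}\label{stefan}
e_t-\Delta v=f,\quad e\in b(v)\quad\text{in }D,\qquad v=0\ \text{ on }\partial\Omega\times(0,T],\qquad e(\cdot,0)=e_0 .
\end{equation}
Here $f$ is the density of the heat sources, and $b$ is an increasing graph whose jump at $v^j$ is the latent heat. The problem has a unique weak solution \cite{LSU}.

In the inverse multiphase Stefan problem, $f$ is to be found from a measurement $\Gamma$ of the final temperature. Abdulla and Poggi \cite{AP} posed it as the minimization of the $L_2$ mismatch. They proved that a minimizer exists and that finite difference approximations converge; see also \cite{AP1,AC}. They left for later work the following question, on which optimality conditions and gradient methods depend.

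\medskip
\textbf{Differentiability Problem.} At which sources $f$ are the temperature and the cost functional Fr\'echet differentiable, and what is the derivative?
\medskip

The formal linearization of \eqref{stefan} has the coefficient $b'(v)$, which contains a Dirac mass on each free boundary. For $d\ge2$ these boundaries develop singularities even for radial solutions \cite{KW}, and distributed sources can spread them into mushy regions. It is therefore unclear what the linearized problem should mean.

Earlier work deals with this difficulty in several ways. For the one-dimensional one-phase problem, Abdulla and Goldfarb \cite{AG} proved Fr\'echet differentiability after making the free boundary a part of the control. Barbu \cite{Barbu} and Tiba \cite{Tiba} obtain necessary conditions by smoothing $b$ and passing to the limit, which does not show that a derivative exists. Hinze and Ziegenbalg \cite{HZ} and Bernauer and Herzog \cite{BH} derive adjoint systems for two phases by a formal Lagrange calculus, with a smooth interface. Christof \cite{Christof} used pointwise convexity of the solution map to prove directional differentiability for the parabolic obstacle problem, to which the one-phase problem reduces; for two obstacles see \cite{BC}. That convexity is absent when $b$ has a finite jump. We know of no published differentiability theorem for \eqref{stefan} with $d\geq2$ that holds across singularities of the free boundary.

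The purpose of this paper is to prove such a theorem. We work with the Duvaut transform \cite{Duvaut}
\begin{equation}\label{W}
W=\int_0^tv\,dt',\qquad F=e_0+\int_0^tf\,dt',\qquad\text{for which}\qquad F+\Delta W=e\in b(W_t).
\end{equation}
Where $v$ increases in time, $W$ is convex in $t$. Its Legendre transform $W^*(x,k)$ in $t$ formally satisfies
\[
W^*_{kk}\,\big(\Delta W^*+b(k)-F\big)=|\nabla W^*_k|^2 .
\]
The discontinuity now acts on an independent variable, and the equation has the concave structure of Donaldson's geodesic equation \cite{Donaldson}, which he related to free boundary problems by the same transform. Guided by this, we show that $W$ depends convexly on suitably chosen parameters. We use an infimal convolution, in the spirit of Alvarez, Lasry and Lions \cite{ALL}. Convexity gives one-sided derivatives, as in \cite{Christof}. We then show that they are linear, using only the continuity of $v$. Fronts which stop or reverse are treated by inner variations, and a subharmonicity argument joins the local results.

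Sections~\ref{notation}--\ref{main} contain the notation, the formulation, the assumptions and the main results. Section~\ref{prelim} collects preliminary results and Section~\ref{estimates} the estimates. The convexity theorem is proved in Section~\ref{convexity}, and the local approximation theorem in Section~\ref{approx}. We prove differentiability of the state in Section~\ref{state} and of the cost functional in Section~\ref{cost}. Section~\ref{sharp} establishes sharpness.

\subsection{Notations}\label{notation}
The spaces $L_q$, $W_2^1$, $W_2^{1,0}$, $W_2^{1,1}$, $W_q^{2,1}$ are those of \cite{LSU}, and a circle indicates zero trace on the lateral boundary. The operators $\nabla,\Delta$ act in $x$. The letter $B$ denotes a ball. For a cylinder $Q=O\times(t_0,t_1)$, $\partial_pQ$ is the parabolic boundary and
\[
X(Q)=\{p\in\mathring W_2^{1,1}(Q):\ p(\cdot,t_1)=0\},\qquad X=X(D).
\]
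The space $L_2(D)$ is compactly embedded in the dual $X^*$, and $C_0^\infty(\Omega\times(0,T))$ is dense in $X^*$. We write $\sigma_O\in C(\overline O)$ for the solution of $-\Delta\sigma_O=1$ in $O$ that vanishes on $\partial O$. Capacity means $W_2^1$-capacity in $\bb R^d$.

\subsection{Multiphase Stefan Optimal Control Problem}
For $f\in L_\infty(D)$ let $e(f)\in L_\infty(D)\cap C([0,T];L_1(\Omega))$ and $v(f)\in\mathring W_2^{1,1}(D)$ be the weak solution of \eqref{stefan}. The problem of \cite{AP} is to minimize
\[
\n J(f)=\|v(f)(\cdot,T)-\Gamma\|^2_{L_2(\Omega)}\qquad\text{on}\qquad\n F^R=\{f:\ \|f\|_{L_\infty(D)}\le R\}.
\]
Fix $f$ and write $e=e(f)$, $v=v(f)$. The temperature is continuous, so the \emph{transition set} $\n S=\bigcup_j\{v=v^j\}$ is closed in $D$. It may have positive measure.

\begin{definition}\label{points}
A point of $\n S$ is called
\begin{enumerate}[(a)]
\item \emph{monotone} if in some cylinder around it, for almost every $x$, $e(x,\cdot)$ is strictly increasing and $f(x,\cdot)$ is nondecreasing, or if the same holds for $-e$ and $-f$;
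\item \emph{transversal} if in some neighborhood relative to $D$, $\nabla v$ is bounded and $\partial_\xi v\ge c$, $\partial_\xi f\ge-K$ in the sense of distributions, for a unit vector $\xi\in\bb R^d$ and constants $c,K>0$;
\item \emph{critical} if it is neither monotone nor transversal.
\end{enumerate}
We denote by $\Sigma(f)$ the set of $x\in\Omega$ such that $(x,t)$ is critical for some $t\in(0,T)$.
\end{definition}

If $f$ is Lipschitz in $x$, every point of a classical front with nonzero temperature gradients is transversal, whichever way the front moves. Condition (a) asks for no regularity of $\n S$ and no lower bound on any derivative.

For a unit vector $\xi$, with a prime denoting $\partial_\xi$, put
\begin{equation}\label{A}
\n A_\xi(r,p)=\iint\Big[e\,(r'p_t-r_tp')+v'\,\nabla r\cdot\nabla p+p'\,\nabla v\cdot\nabla r-r'\,\nabla v\cdot\nabla p-f\,r\,p'\Big]dx\,dt .
\end{equation}

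\subsection{Assumptions}
The following hold throughout.
\begin{enumerate}[(a)]
\item $b$ is a maximal monotone graph with $b(v^j)=[b_j^-,b_j^+]$ and $b_j:=b_j^+-b_j^->0$.
\item On each component of $\bb R\setminus\{v^1,\dots,v^J\}$, the derivative $\beta=b'$ is Lipschitz and $0<\bar b\le\beta\le1/\bar b$.
\item $e_0\in b(\Phi)$ is measurable and $\Phi\in W_2^1(\Omega)$.
\item $\Phi$ and $\Gamma$ are continuous on $\overline\Omega$ and vanish on $\partial\Omega$.
\end{enumerate}
Thus $\gamma=b^{-1}$ is a nondecreasing Lipschitz function, and $v=\gamma(e)$.

\subsection{Main Results}\label{main}

\begin{theorem}\label{T1}
Let $f\in L_\infty(D)$, and suppose that $\Sigma(f)$ has zero capacity. Then there is a bounded linear operator $L:X^*\to L_2(D)$ such that, for $1\le q<2$,
\begin{equation}\label{frechet}
\|v(f+g)-v(f)-Lg\|_{L_q(D)}=o\big(\|g\|_{L_2(D)}\big)\qquad\text{as }\|g\|_{L_2(D)}\to0,\quad g\in L_\infty(D).
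\end{equation}
For $\psi\in L_2(D)$ the adjoint state $p=L^*\psi\in X$ satisfies
\begin{align}
&-\beta(v)p_t-\Delta p=\psi&&\text{in }D\setminus\n S,\label{adj1}\\
&p_t=0&&\text{a.e. in }\textstyle\bigcup_j\{b_j^-<e<b_j^+\},\label{adj2}\\
&\n A_\xi(r,p)=\iint\psi\,r\,\partial_\xi v\,dx\,dt&&\text{for all $\xi$ and all }r\in C_0^\infty(\Omega\times(0,T)).\label{adj3}
\end{align}
For every $\bar v\in L_2(D)$, the functional $\|v(\cdot)-\bar v\|^2_{L_2(D)}$ is Fr\'echet differentiable at $f$ in the $L_2$ norm, with gradient $2L^*(v-\bar v)$.
\end{theorem}

Sets of finite $(d-2)$-dimensional Hausdorff measure have zero capacity. So nothing at all is required of the solution above countably many points when $d=2$, or above countably many rectifiable curves when $d=3$.

Identity \eqref{adj3} is the adjoint Stefan condition. Suppose that a front is smooth, with normal $\mathbf n$ pointing to the warmer side and normal velocity $V$, and that $v,p$ are smooth up to it. Integration by parts then turns \eqref{adj3} into
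\[
b_j\,(p_t+V\partial_{\mathbf n}p)+[\partial_{\mathbf n}v\;\partial_{\mathbf n}p]=0,
\]
where the bracket is the warm value minus the cold value.

Let $Z=\{x\in\Omega:(x,T)\in\n S\}$.

\begin{theorem}\label{T2}
Let $f$ be as in Theorem \ref{T1}, and let $(x,T)$ be transversal for all $x\in Z$ outside a set of zero capacity. Then there is $p\in L_\infty(D)$ such that
\begin{equation}\label{Jdiff}
\n J(f+g)=\n J(f)+\iint_Dpg\,dx\,dt+o\big(\|g\|_{L_2(D)}\big)
\end{equation}
as $\|g\|_{L_2(D)}\to0$ with $g$ bounded in $L_\infty(D)$. The distribution $z_g=\Delta\int_0^TLg\,dt+\int_0^Tg\,dt$ is a finite measure on $\Omega$, and
\begin{equation}\label{gradient}
\iint_Dpg\,dx\,dt=2\int_{\Omega\setminus Z}\frac{v(\cdot,T)-\Gamma}{\beta(v(\cdot,T))}\,dz_g .
\end{equation}
If moreover $f$ minimizes $\n J$ on $\n F^R$, then $f=-R\operatorname{sign}p$ a.e. on $\{p\ne0\}$.
\end{theorem}

The hypotheses of the next theorem concern only the data.

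\begin{theorem}\label{T3}
Let $\Phi=0$ and $v^j\neq0$ for all $j$. Let $f\in L_\infty(\Omega\times(0,T_*))$ be nonnegative, nondecreasing in $t$, and not identically zero on any $\Omega\times(0,t)$. Suppose that $\{f=0\}$ differs from an open set by a null set. Then $\Sigma(f)=\emptyset$, so Theorem \ref{T1} applies for every $T\le T_*$. For almost every $T<T_*$, \eqref{Jdiff} and \eqref{gradient} hold for every $\Gamma$.
\end{theorem}

This covers every bounded positive source $f(x)$, and every heater $f=\mathbf 1_O(x)$ with $O$ a nonempty open set and $|\partial O|=0$. The case of cooling is symmetric.

\begin{theorem}\label{T4}
Let $J=1$ and $v^1<0$. For every compact set $\Sigma\subset\Omega$ of zero measure and positive capacity there are $\Phi,f\in C_0^\infty(\Omega)$ such that $\Sigma(f)=\Sigma$ and $\delta\mapsto v(f+\delta)$ is not differentiable at $\delta=0$, even in the sense of distributions.
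\end{theorem}

\begin{remark}
We do not prove that $\Sigma(f)$ has zero capacity for generic or for optimal controls. Nor do we prove that \eqref{adj1}--\eqref{adj3} determine $p$, or that a gradient iteration converges.
\end{remark}

\section{Preliminary Results}\label{prelim}
We use three standard facts.

\smallskip
\textbf{(S1) Solvability and comparison} \cite{LSU,Vazquez,Visintin}. Let $Q=O\times(t_0,t_1)$, where $O=\Omega$ or $O\Subset\Omega$ is smooth. Prescribe a bounded source, lateral data $\bar v\in W_2^{1,1}(Q)\cap C(\overline Q)$, and an initial enthalpy in $b(\bar v(\cdot,t_0))$. The Stefan problem in $Q$ then has a bounded weak solution, whose temperature lies in $W_2^{1,0}(Q)$ and has time derivative in $L_{2,loc}(Q)$. Bounded sub- and supersolutions with temperatures in $W_2^{1,0}(Q)$ have ordered enthalpies if their initial enthalpies and lateral temperatures are ordered. The same is true for the uniformly parabolic problem in which $b$ is replaced by a function that is measurable in $x$ and increasing and uniformly bi-Lipschitz in $v$.

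\smallskip
\textbf{(S2) Kato's inequality} \cite{Carrillo}. Two solutions satisfy, in the sense of distributions,
\begin{equation}\label{kato}
\partial_t(e_1-e_2)^+-\Delta(v_1-v_2)^+\le(f_1-f_2)^+\mathbf 1_{\{e_1\ge e_2\}} .
\end{equation}
If their lateral data agree, then $\frac d{dt}\int(e_1-e_2)^+dx$ is at most the integral of the right side.

\smallskip
\textbf{(S3) Continuity.} For sources in a bounded subset of $L_\infty(D)$, the temperatures are uniformly bounded, and they are equicontinuous on $\overline\Omega\times[\ep,T]$ for each $\ep>0$.

At $\partial\Omega$ this follows from the barriers $\pm(\eta+C_\eta\sigma_\Omega)$. In the interior, for zero source, DiBenedetto and Vespri \cite{DV} give a modulus of continuity that depends only on $d$, $b$ and a bound for the solution. Bounded sources reduce to that case by scaling. Suppose the oscillations over shrinking backward parabolic cylinders stayed above a positive number. By the local energy estimates, the rescaled solutions converge in $L_{2,loc}$, along a subsequence, to a bounded solution in $\bb R^d\times(-\infty,0)$ with zero source. This limit is constant by \cite{DV}. The De Giorgi lemma of \cite{DiB}, which allows bounded sources, makes the convergence locally uniform, a contradiction.

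\smallskip
Consider two solutions with the same initial and lateral data and with sources differing by $g$. Let $z$ and $w$ be the differences of their enthalpies and temperatures, $\zeta=\int_{t_0}^tw$ and $G=\int_{t_0}^tg$. Then $z-\Delta\zeta=G$ and $zw\ge\bar bw^2$. Multiplication by $w$ gives
\begin{equation}\label{energy}
\iint(zw+w^2)\,dx\,dt+\sup_t\int|\nabla\zeta|^2dx\le C\|G\|_{L_2}^2 .
\end{equation}

\begin{lemma}\label{stieltjes}
Let $m\in C(\partial B\times[t_0,t_1])$ be nondecreasing in $t$. Let $\chi\in L_1(\partial B;C[t_0,t_1])$. Suppose that for almost every $x$, $\chi(x,t_0)=0$ and $\chi(x,\cdot)$ is constant on each interval on which $m(x,\cdot)$ is constant. Then $\chi$ is a limit, in this space, of functions $\int_{t_0}^t\vartheta\,dm$ with $\vartheta$ smooth and zero near $t=t_0$.
\end{lemma}

\emph{Proof.} For fixed $x$, $\chi(x,\cdot)$ is a continuous function of $m(x,\cdot)$. Hence it is a uniform limit of integrals $\int_{t_0}^t\vartheta\,dm$ with $\vartheta$ continuous. Since $dm$ has no atoms, $\vartheta$ can be taken from a fixed countable set $\{\vartheta_k\}\subset C_0^\infty(t_0,t_1)$. So $\chi$ is approximated by finite sums $\sum_k\mathbf 1_{A_k}(x)\int_{t_0}^t\vartheta_k\,dm$. It remains to approximate $\mathbf 1_{A_k}$ in $L_1(\partial B)$ by smooth functions.\done

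\begin{lemma}\label{inner}
Let $Q=O\times(t_0,t_1)\subset D$, and let $r\in C_0^\infty(\Omega\times\bb R)$ vanish near $t=t_0$. Put $T_s(x,t)=(x+sr(x,t)\xi,t)$, $\hat e=e\circ T_s$ and $\hat v=v\circ T_s$. Then, as $s\to0$,
\[
\iint_Q\big[-(\hat e-e)p_t+\nabla(\hat v-v)\cdot\nabla p\big]=s\,\n A_\xi(r,p)+o(s),
\]
uniformly for $p$ in the unit ball of $X(Q)$.
\end{lemma}

\emph{Proof.} Extend $p$ by zero outside $O$, test \eqref{stefan} on $(t_0,t_1)$ with $p\circ T_s^{-1}$, and change variables. With $I=1+sr'$ this gives
\begin{multline*}
\iint\Big[-\hat e\,(Ip_t-sr_tp')+I\Big(\nabla\hat v-\frac{s\hat v'\nabla r}{I}\Big)\cdot\Big(\nabla p-\frac{sp'\nabla r}{I}\Big)\Big]\\
=\iint f\;p\circ T_s^{-1}+\int(ep)(\cdot,t_0)\,dx .
\end{multline*}
Subtract the same identity for $s=0$, and use that $\hat e\to e$ and $\nabla\hat v\to\nabla v$ in $L_2$. The functionals $p\mapsto s^{-1}\iint f(p\circ T_s^{-1}-p)$ have norm at most $C\|f\|_{L_2}$. They converge in norm to $p\mapsto-\iint frp'$ when $f$ is smooth, and hence for every $f\in L_2$.\done

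\section{Estimates}\label{estimates}
We call $U$ a \emph{potential with right side $\tilde F$} in a cylinder $Q$ if $U\in C(\overline Q)$, the functions $U_t$ and $\Delta U$ are bounded, and $\tilde F+\Delta U\in b(U_t)$ a.e. By \eqref{W}, $W$ is a potential with right side $F$.

\begin{lemma}[Maximum Principle]\label{max}
Let $U_1,U_2$ be potentials in $Q=O\times(t_0,t_1)$ with right sides $F_1,F_2$. Let $h\in C(\overline O)$ be harmonic, with $|U_1-U_2|\le h$ on $\partial_pQ$. Then in $Q$
\[
|U_1-U_2|\le h+C\|F_1-F_2\|_{L_{d+1}(Q)}\qquad\text{and}\qquad|U_1-U_2|\le h+\|F_1-F_2\|_{L_\infty(Q)}\,\sigma_O .
\]
\end{lemma}

\emph{Proof.} Let $\varphi=U_1-U_2-h-\eta(t-t_0)$ with $\eta>0$. Then $\varphi\in W^{2,1}_{d+1,loc}$. Where $\varphi_t\ge0$ we have $\partial_tU_1>\partial_tU_2$, and so $\bar b\varphi_t-\Delta\varphi\le F_1-F_2$. The Aleksandrov--Krylov--Tso estimate \cite[Theorem 7.1]{Lieberman} bounds $\sup\varphi$ by the $L_{d+1}$ norm of $(\bar b\varphi_t-\Delta\varphi)^+$ over the upper contact set, on which $\varphi_t\ge0$. Letting $\eta\to0$ and exchanging the indices gives the first bound. For the second, subtract $\|F_1-F_2\|_{L_\infty}\sigma_O$ from $\varphi$.\done

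The next estimate allows a right side that is only a measure. The gain comes from the factor $\|\varphi_t\|_{L_\infty}$.

\begin{lemma}[Maximum Principle with Measure Data]\label{measure}
Let $B'\Subset B''\Subset B$ and $Q=B\times(t_0,t_1)$. Let $\varphi\in C(\overline Q)$ and $\varphi_t,z\in L_\infty(Q)$, with $z\ge0$ a.e. on $\{\varphi_t>0\}$. Suppose that $z-\Delta\varphi\le E$ for a Radon measure $E\ge0$ on $Q$, that $\varphi(\cdot,t_0)\le0$, and that $\varphi<0$ on $(\overline B\setminus B')\times[t_0,t_1]$. Then
\[
\sup_t\int_B(\varphi^+)^2dx\le C(B)\,\|\varphi_t\|_{L_\infty(Q)}\;E\big(B''\times(t_0,t_1)\big).
\]
\end{lemma}

\emph{Proof.} A superscript $\rho$ denotes mollification in $x$. For small $\rho$ we have $\varphi^\rho<0$ on $\partial B'$. Let $h(t)$ minimize the Dirichlet integral among the functions in $\mathring W_2^1(B')$ that lie above $\varphi^\rho(\cdot,t)$, and let $I(t)$ be the minimum. Then $h(t)\ge0$ and $I(t_0)=0$. The measure $\nu_t=-\Delta h(t)$ is carried by the contact set. By the Lewy--Stampacchia inequality \cite{Rodrigues},
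\[
0\le\nu_t\le(-\Delta\varphi^\rho)^+\le(z^\rho-\Delta\varphi^\rho)^++(z^\rho)^- .
\]
Convexity of the Dirichlet integral gives, for all $t,t'$,
\[
I(t)-I(t')\le2\int\nu_t\,\big(h(t)-h(t')\big)\le2\int\nu_t\,\big(\varphi^\rho(t)-\varphi^\rho(t')\big).
\]
So $I$ is Lipschitz and $I'\le2\int\nu_t(\varphi_t^\rho)^+$. Therefore
\[
I(t)\le2\|\varphi_t\|_{L_\infty}E\big(B''\times(t_0,t_1)\big)+2\int_{t_0}^{t_1}\!\!\int_{B'}(z^\rho)^-(\varphi_t^\rho)^+ .
\]
As $\rho\to0$, the last integral tends to $\iint z^-\varphi_t^+=0$. Since $(\varphi^\rho)^+\le h$, the Poincar\'e inequality completes the proof.\done

If $E=0$ and $\varphi\le0$ on $\partial_pQ$, we may apply the lemma to $\varphi-\eta$ for every $\eta>0$. It is then a comparison principle: $\varphi\le0$ in $Q$.

\begin{lemma}\label{dual}
Let $z\in L_2(Q)$ and $w=az\in\mathring W_2^{1,0}(Q)$, where $0\le a\le1/\bar b$. If $\iint(-zp_t+\nabla w\cdot\nabla p)=\ell(p)$ for all $p\in X(Q)$, then $\|w\|_{L_2(Q)}\le C\|\ell\|_{X(Q)^*}$.
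\end{lemma}

\emph{Proof.} We use the classical duality argument \cite{LSU}. Let $a_n=a+1/n$, and let $p\in X(Q)$, with $\Delta p\in L_2$, solve $p_t+a_n(\Delta p+w)=0$. Multiplying by $\Delta p+w$ we find
\[
\|p\|^2_{X(Q)}+\iint a_n|\Delta p|^2\le C\|w\|_{L_2}^2 .
\]
Also $\ell(p)=\iint z\,(a_nw+n^{-1}\Delta p)$, and this tends to $\|w\|_{L_2}^2$ as $n\to\infty$.\done

\begin{lemma}\label{equi}
Let $\{\zeta_s\}\subset C(\overline B)$ have bounded and equicontinuous boundary values. Suppose that $|\Delta\zeta_s|\le\Delta\Psi_s$, where $\{\Psi_s\}$ is equicontinuous on $\overline B$. Then $\{\zeta_s\}$ is bounded and equicontinuous on $\overline B$.
\end{lemma}

\emph{Proof.} The functions $\Psi_s\pm\zeta_s$ are subharmonic. Hence $|\zeta_s-P\zeta_s|\le P\Psi_s-\Psi_s$, both when $P$ is the harmonic extension from $\partial B$ and when $P$ is the average over balls of radius $\rho$ contained in $B$. The first choice controls $\zeta_s$ near $\partial B$, and the second in the interior.\done

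\section{Convexity Theorem}\label{convexity}
In this section we shift time so that $Q=B\times(0,t_1)$. We suppose that $e$ and $f$ are nondecreasing in $t$ near $\overline B\times[-t_1,3t_1]$, a compact subset of the interior of the original cylinder. Let $\omega$ be a modulus of continuity of $v$ there, and write $e_*,v_*$ for $e,v$ at the new time $0$.

Adding a function to $f$ would destroy monotonicity. We perturb instead the graph and the timing of the boundary data. A \emph{parameter} is a pair $\pi=(\vartheta,\Theta)$ such that
\begin{itemize}
\item $\vartheta(x,t)$ is smooth and $\vartheta(\cdot,0)=0$;
\item $\Theta(x,y)$ is measurable in $x$, uniformly Lipschitz in $y\in\bb R$, and $\Theta(x,e_*(x))=0$.
\end{itemize}
Parameters form a linear space with norm $\|\pi\|=\|\vartheta_t\|_{L_\infty}+\|\Theta_y\|_{L_\infty}$. Below,
\[
2\|\pi\|\le\kappa\le1/10,\qquad\lambda=1+\kappa .
\]
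Define $v^\vartheta$ and the monotone graph $b_\Theta$ by
\[
v^\vartheta(x,t+\vartheta(x,t))=v(x,t),\qquad b_\Theta(x,k)=\{y+\Theta(x,y):\ y\in b(k)\}.
\]

For $\ep>0$, use (S1) to solve in $B\times(0,2t_1)$
\begin{equation}\label{reg}
\partial_t\big(y+\Theta(x,y)\big)-\Delta u=f,\quad u=\gamma(y)+\ep(y-e_*),\qquad y(\cdot,0)=e_*,\quad u=v^\vartheta\text{ on }\partial B .
\end{equation}
Denote the solution by $(y_\pi,u_\pi)$. Stationary barriers bound it independently of $\ep$ and $\pi$. For almost every $x$ it is continuous in $t>0$. The function $U_\pi^\ep=W(\cdot,0)+\int_0^tu_\pi$ satisfies
\begin{equation}\label{regU}
F+\Delta U^\ep_\pi=y_\pi+\Theta(x,y_\pi).
\end{equation}

\begin{lemma}\label{order}
The function $y_\pi$ is nondecreasing in $t$. If $(y_0,u_0)$ is the solution for $\pi=0$, then for $\lambda t\le2t_1$
\begin{equation}\label{sandwich}
y_0(t/\lambda)\le y_\pi(t)\le y_0(\lambda t),\qquad u_0(t/\lambda)\le u_\pi(t)\le u_0(\lambda t).
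\end{equation}
\end{lemma}

\emph{Proof.} From $e(h)\ge e_*$ and \eqref{W} we get $\Delta v_*+f(\cdot,0+)\ge0$. So the stationary pair $(e_*,v_*)$ is a subsolution of \eqref{reg}, and $y_\pi\ge e_*$. Then $y_\pi(\cdot+h)$ is a supersolution, which proves monotonicity.

The pair $(\bar y,\bar u)(t)=(y_0,u_0)(\lambda t)$ satisfies
\[
\partial_t\big(\bar y+\Theta(x,\bar y)\big)-\Delta\bar u=f(x,\lambda t)+\partial_t\big((1-\lambda^{-1})\bar y+\Theta(x,\bar y)\big)\ge f,
\]
because $|\Theta_y|\le1-\lambda^{-1}$. Also $v^\vartheta(t)\le v(\lambda t)$. This gives the upper bounds. The lower bounds are proved in the same way.\done

Now let $\ep\to0$. The functions $U_\pi^\ep$ have fixed lateral values, and bounded Laplacians and time derivatives. So a subsequence converges uniformly to some $U_\pi$. They are convex in $t$, so their time derivatives converge a.e. Since $b_\Theta(x,k)$ is an interval, passing to weak limits in \eqref{regU} gives
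\[
H_\pi:=F+\Delta U_\pi\in b_\Theta(x,\partial_tU_\pi).
\]
By Lemma \ref{measure}, this inclusion and the boundary values determine $U_\pi$. Hence the whole family converges, and $U_0=W$. From \eqref{sandwich},
\begin{equation}\label{sandwich2}
v(t/\lambda)\le\partial_tU_\pi\le v(\lambda t),\qquad|H_\pi-e|\le e(\lambda t)-e(t/\lambda)+C\kappa .
\end{equation}
For $x\in\partial B$, a change of variable gives
\begin{equation}\label{lateral}
U_\pi(x,t+\vartheta(x,t))=W(x,t)+\int_0^tv\,\vartheta_t\,dt' .
\end{equation}

\begin{theorem}\label{convex}
For each $(x,t)\in\overline Q$, the function $\pi\mapsto U_\pi(x,t)$ is convex on $\{\|\pi\|\le1/20\}$. For every parameter $\pi$, the quotient $(U_{s\pi}-W)/s$ converges uniformly on $\overline Q$ as $s\to0$. The limit $\zeta^\pi$ is linear in $\pi$, and it equals $-\int_0^t\vartheta\,dv$ on $\partial B$.
\end{theorem}

\emph{Proof. Step 1: infimal convolution.} Let $2\|\pi_i\|\le\kappa$ for $i=1,2$, and let $\pi=(\vartheta,\Theta)$ be the midpoint of $\pi_1,\pi_2$. Fix $\ep>0$ and write $y_i,u_i,U_i$ for $y_{\pi_i},u_{\pi_i},U_{\pi_i}^\ep$. On $\overline Q$ put
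\[
\bar U=\tfrac12(U_1+U_2),\qquad\tilde U(x,t)=\min_{|\eta|\le2\kappa t}\tfrac12\big(U_1(x,t+\eta)+U_2(x,t-\eta)\big).
\]
For almost every $x$, the function $\eta\mapsto u_1(t+\eta)-u_2(t-\eta)$ is continuous and nondecreasing. By \eqref{sandwich} it vanishes somewhere in $[-2\kappa t,2\kappa t]$, and its zeros are the minimizers. The relation between $u$ and $y$ in \eqref{reg} is strictly increasing and does not depend on $\pi$. So at every minimizer
\[
u_1(t+\eta)=u_2(t-\eta)=:\tilde u,\qquad y_1(t+\eta)=y_2(t-\eta)=:\tilde y,
\]
and these values do not depend on the minimizer.

The function $\tilde U$ is convex in $t$ with derivative $\tilde u$, and $\tilde u$ lies between $u_1(t)$ and $u_2(t)$. Hence
\begin{equation}\label{tilde}
u_0(t/\lambda)\le\tilde U_t\le u_0(\lambda t),\qquad0\le\bar U-\tilde U\le C\kappa\big(u_0(\lambda t)-u_0(t/\lambda)\big).
\end{equation}
Apply the same construction to the convex functions $\int_0^ty_i$. It has the same minimizers and produces $\int_0^t\tilde y$. Therefore
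\begin{equation}\label{tent}
\int_0^t\tilde y\le\frac12\int_0^t(y_1+y_2).
\end{equation}
Finally, $\tilde U=U_\pi$ on $\partial_pQ$. Indeed, at the lateral point $(x,t+\vartheta(x,t))$ the shift $\eta=\frac12(\vartheta_1-\vartheta_2)(x,t)$ makes the two slopes equal, and the right side of \eqref{lateral} is affine in $\vartheta$.

\emph{Step 2: $\tilde U$ is a supersolution.} Fix $t$, and first minimize over a finite set of shifts. Let $\eta(x)$ be a measurable choice of minimizer. By the elliptic Kato inequality and \eqref{regU}, the Laplacian of this minimum is at most
\[
\tfrac12\big(y_1+\Theta_1(x,y_1)-F\big)(t+\eta(x))+\tfrac12\big(y_2+\Theta_2(x,y_2)-F\big)(t-\eta(x)).
\]
Since $F$ is convex in $t$, the two terms in $F$ contribute at most $-F(t)$. Let the finite sets increase to a dense set. Then $\eta(x)$ approaches the set of true minimizers, and dominated convergence gives
\begin{equation}\label{E}
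E:=\tilde y+\Theta(x,\tilde y)-F-\Delta\tilde U\ge0 .
\end{equation}

Suppose now that $\pi_2=-\pi_1$. Then $\Theta=0$ and
\[
E=\big(\tilde y-\tfrac12(y_1+y_2)\big)-\tfrac12\big(\Theta_1(x,y_1)-\Theta_1(x,y_2)\big)+\Delta(\bar U-\tilde U).
\]
Integrate this over $Q$ against a nonnegative $\theta\in C_0^\infty(B)$. The first term is nonpositive by \eqref{tent}. The other two are $O(\kappa^2)$ by \eqref{sandwich} and \eqref{tilde}, since $\int_0^{t_1}(y_0(\lambda t)-y_0(t/\lambda))\,dt\le C\kappa$, and likewise for $u_0$. Thus
\begin{equation}\label{mass}
E\big(B''\times(0,t_1)\big)\le C(B'')\,\kappa^2\qquad\text{for }B''\Subset B,\text{ if }\pi_2=-\pi_1 .
\end{equation}

Let $\ep\to0$, and keep the notation $\bar U,\tilde U,E$ for the limits. As for $U_\pi$, there is a bounded $\tilde H\in b_\Theta(x,\tilde U_t)$ with
\[
\tilde H-F-\Delta\tilde U=E\ge0 .
\]
Estimate \eqref{mass} persists, and so does \eqref{tilde} with $v$ in place of $u_0$. The comparison principle after Lemma \ref{measure} gives $U_\pi\le\tilde U\le\bar U$. A bounded midpoint convex function is convex, so the first assertion follows.

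\emph{Step 3: one-sided derivatives.} Fix $\pi$. For small $s>0$ let $\kappa=2s\|\pi\|$ and $\zeta_s=(U_{s\pi}-W)/s$. By \eqref{lateral}, $\zeta_s\to-\int_0^t\vartheta\,dv$ uniformly on the lateral boundary. By \eqref{sandwich2}, $|\Delta\zeta_s|\le\Delta\Psi_s$, where
\[
\Psi_s=s^{-1}\big(W(\lambda t)-W(t/\lambda)\big)+C|x|^2 .
\]
These functions are equicontinuous because $v$ is continuous. So $\zeta_s$ is bounded and equicontinuous in $x$ by Lemma \ref{equi}. Integrating the first part of \eqref{sandwich2} in time, we also get
\[
|\zeta_s(x,t)-\zeta_s(x,t')|\le C\omega(|t-t'|+Cs).
\]
By convexity $\zeta_s$ decreases as $s\downarrow0$. It therefore converges uniformly to a continuous function $\zeta^\pi$, which is sublinear in $\pi$.

\emph{Step 4: linearity.} Let $\bar\zeta=\frac12(\zeta^\pi+\zeta^{-\pi})$. This function is nonnegative, continuous, and zero on $\partial_pQ$. Take $\pi_1=-\pi_2=s\pi$ in Steps 1 and 2. By \eqref{tilde},
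\[
|\tilde U_t-v|\le\omega(Cs),\qquad0\le\bar U-\tilde U\le Cs\,\omega(Cs).
\]
In particular $(\tilde U-W)/s\to\bar\zeta$ uniformly.

Fix $\eta>0$ and put $\varphi=\tilde U-W-\eta s$, $z=\tilde H-e$. Then $z-\Delta\varphi=E$, and $z\ge0$ where $\varphi_t>0$. For small $s$, $\varphi<0$ outside a ball $B'\Subset B$ that does not depend on $s$. Lemma \ref{measure} and \eqref{mass} give
\[
\sup_t\int_B(\varphi^+)^2dx\le C\,\omega(Cs)\,s^2 .
\]
Divide by $s^2$ and let $s\to0$. We obtain $\bar\zeta\le\eta$, and so $\bar\zeta=0$. A sublinear map that is odd is linear. Oddness also shows that the limits from $s>0$ and $s<0$ agree.\done

\section{Approximation Theorem}\label{approx}
Let $Q=B\times(t_0,t_1)$ and $\tau=t_1-t_0$. We call $Q$ \emph{regular} if $\overline B\times[t_0-\tau,t_0+3\tau]$ is contained in $\Omega\times(0,T)$ and either misses $\n S$ or lies in a neighborhood as in Definition \ref{points}(a) or (b).

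Let $Y(Q)$ be the set of $\chi\in L_1(\partial B;C[t_0,t_1])$ with $\chi(\cdot,t_0)=0$. In case (a) we require in addition that, for almost every $x\in\partial B$, $\chi(x,\cdot)$ be constant on each interval on which $v(x,\cdot)$ is constant.

\begin{definition}
A pair $(\zeta,G)\in C(\overline Q)\times L_{d+1}(Q)$ is \emph{tangent} if, for small $s\ne0$, there are potentials $U_s$ in $Q$ with right sides $F+sG_s$ such that $U_s(\cdot,t_0)=W(\cdot,t_0)$ and, as $s\to0$,
\[
G_s\to G\ \text{ in }L_{d+1}(Q),\qquad(U_s-W)/s\to\zeta\ \text{ uniformly on }\overline Q .
\]
\end{definition}

\begin{theorem}\label{local}
For every regular cylinder $Q$ there is a linear space $\n T$ of tangent pairs such that each element of $Y(Q)\times L_{d+1}(Q)$ is a limit of pairs $(\zeta|_{\partial B},G)$ with $(\zeta,G)\in\n T$.
\end{theorem}

\emph{Proof.} We take $t_0=0$.

\emph{The cylinder misses $\n S$.} For $\zeta\in C^\infty(\overline Q)$ with $\zeta(\cdot,0)=0$, the potentials $W+s\zeta$ show that $(\zeta,\beta(v)\zeta_t-\Delta\zeta)$ is tangent. The coefficient $\beta(v)$ is continuous, so the Dirichlet problem with smooth lateral data is solvable in $W^{2,1}_{d+1}(Q)$ \cite{LSU}. Approximating the solution by smooth functions gives the density.

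\emph{The monotone case.} By symmetry we may assume that $e$ increases. Write $H_{s\pi}=y_s+s\Theta(x,y_s)$ with $y_s\in b(\partial_tU_{s\pi})$. Then $U_{s\pi}$ is a potential with right side $F-s\Theta(x,y_s)$. By \eqref{sandwich2}, $y_s\to e$ boundedly and in $L_1$. So, by Theorem \ref{convex}, the pairs $(\zeta^\pi,-\Theta(x,e))$ form a linear space of tangent pairs.

The lateral values depend only on $\vartheta$, and they are dense in $Y(Q)$ by Lemma \ref{stieltjes} with $m=v$. Suppose that $k\in L_{(d+1)/d}(Q)$ annihilates all the functions $\Theta(x,e)$. Take $\Theta=\mathbf 1_A(x)\,\theta(y-e_*(x))$, where $\theta$ runs through a countable dense subset of $C_0^1(0,\infty)$. We find that, for almost every $x$,
\[
\int_0^{t_1}k(x,t)\,\theta\big(e(x,t)-e_*(x)\big)\,dt=0\qquad\text{for all such }\theta .
\]
Since $e(x,\cdot)-e_*(x)$ is positive and strictly increasing, $k=0$. This proves the density.

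\emph{The transversal case.} We first claim that the functionals $\n A_\xi(r,\cdot)$ with $r\in C_0^\infty(Q)$ are dense in $X(Q)^*$. Let $p\in X(Q)$ annihilate them. Since $e$, $f$ and $\nabla v$ are bounded, $\n A_\xi$ is a bounded form on $W_2^{1,1}(Q)$. We may therefore take $r=\theta(t)p$ with $\theta=\exp(\Lambda t)-1$, which vanishes on all of $\partial Q$. Using $e'\ge\bar bc$ and $f'\ge-K$, we get
\[
0=\iint\big[\theta v'|\nabla p|^2-(\theta_te+\theta f)\,pp'\big]\ge\frac12\iint(\bar bc\,\theta_t-K\theta)\,p^2 .
\]
For large $\Lambda$ this forces $p=0$, and the claim follows.

Let $r\in C_0^\infty(\Omega\times\bb R)$ vanish near $t=0$, and let $g\in C_0^\infty(Q)$. Let $(e_s,v_s)$ solve the Stefan problem in $Q$ with source $f+sg$, initial enthalpy $e(\cdot,0)$ and lateral data $v(x+sr\xi,t)$. Then $U_s=W(\cdot,0)+\int_0^tv_s$ is a potential with right side $F+sG$, where $G=\int_0^tg$.

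Choose $r_k\in C_0^\infty(Q)$ with $\n A_\xi(r+r_k,\cdot)\to g$ in $X(Q)^*$. Compare $v_s$ with $v(x+s(r+r_k)\xi,t)$ by means of Lemmas \ref{inner} and \ref{dual}. This gives
\[
\limsup_{s\to0}\Big\|\frac{v_s-v}s-(r+r_k)v'\Big\|_{L_2(Q)}\le C\|\n A_\xi(r+r_k,\cdot)-g\|_{X(Q)^*}.
\]
Hence $\zeta_s=(U_s-W)/s$ converges in $L_2(Q)$ to a limit $\zeta$ that is linear in $(r,g)$.

It remains to show that the convergence is uniform. Put $l(t)=|s|\Lambda(\exp(\Lambda t)-1)$. For large $\Lambda$ we have $\bar bc\,l_t\ge Kl+|sg|$ and $l\ge|sr|$. So $e(x+l(t)\xi,t)$ is a supersolution and $e(x-l(t)\xi,t)$ a subsolution of the problem for $e_s$. With $l_1=l(t_1)$ it follows that
\[
|\partial_t\zeta_s|\le C,\qquad|\Delta\zeta_s|\le|s|^{-1}\big(e(x+l_1\xi,t)-e(x-l_1\xi,t)\big)+C .
\]
Let $N(\cdot,t)$ be the Newtonian potential with $\Delta N=e(\cdot,t)\mathbf 1_\Omega$. It is bounded in $C^{1,1/2}_{loc}$, uniformly in $t$. Hence
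\[
\Psi_s=|s|^{-1}\big(N(x+l_1\xi,t)-N(x-l_1\xi,t)\big)+C|x|^2
\]
is equicontinuous in $x$, and $|\Delta\zeta_s|\le\Delta\Psi_s$.

The function $W$ is $C^1$ near $\overline Q$. On the lateral boundary,
\[
\zeta_s=\frac{W(x+sr\xi,t)-W(x,t)}s-\int_0^tr_t\,W'(x+sr\xi,t')\,dt'\ \longrightarrow\ \int_0^tr\,dW'
\]
uniformly. By Lemma \ref{equi}, $\zeta_s\to\zeta$ uniformly on $\overline Q$, so $(\zeta,G)$ is tangent. Since $v'\ge c$, the function $W'$ is strictly increasing in $t$. Lemma \ref{stieltjes} with $m=W'$ shows that the lateral values are dense in $Y(Q)$. The functions $G$ are dense in $L_{d+1}(Q)$.\done

\section{Differentiability of the State}\label{state}

\begin{proposition}\label{glue}
Let $O\Subset\Omega$ be smooth and $0<\ep<T'<T$. Suppose that $\overline O\times[\ep,T']$ contains no critical point. For $g\in C_0^\infty(\Omega\times(\ep,T))$ put $G=\int_0^tg$. Let $W_\delta$ be the potential in $O\times(\ep,T')$ with right side $F+\delta G$ that equals $W$ on the parabolic boundary. Then $\zeta_\delta=(W_\delta-W)/\delta$ converges uniformly as $\delta\to0$, and the limit is linear in $g$.
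\end{proposition}

\emph{Proof.} The potential $W_\delta$ exists by (S1), and $|\zeta_\delta|\le C\sigma_O$ by Lemma \ref{max}. By \eqref{energy}, $\zeta_\delta$ is bounded in $W_2^{1,1}$. Since $\max_t\varphi^2\le2\int|\varphi\varphi_t|\,dt$ whenever $\varphi(\cdot,\ep)=0$, the family is precompact in $L_2(O;C[\ep,T'])$.

Let $w_\delta=\partial_t\zeta_\delta$ and $z_\delta=G+\Delta\zeta_\delta$. On the set $\{b_j^-+\eta<e<b_j^+-\eta\}$, either $w_\delta=0$ or $|\delta z_\delta|\ge\eta$. So \eqref{energy} gives
\begin{equation}\label{mushy}
\iint_{\{b_j^-+\eta<e<b_j^+-\eta\}}|w_\delta|\le C|\delta|/\eta .
\end{equation}
Thus every limit point $\zeta$ satisfies $\zeta_t=0$ a.e. on $\bigcup_j\{b_j^-<e<b_j^+\}$.

By compactness there is $\tau_0>0$ with the following property: if $\ep\le t_0<t_1\le T'$ and $t_1-t_0\le\tau_0$, then $B\times(t_0,t_1)$ is regular for every ball $B\Subset O$ of radius less than $\tau_0$. We argue by induction over such time intervals. Suppose that the proposition holds up to time $t_0$.

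\emph{Step 1: local approximation.} Let $\zeta$ be the limit along some sequence $\delta\to0$, and fix $x_0\in O$. Pass to a subsequence. Then, for almost every small radius, the ball $B$ centered at $x_0$ has two properties: $\zeta_\delta\to\zeta$ in $L_1(\partial B;C[t_0,t_1])$, and $\zeta-\zeta(\cdot,t_0)\in Y(Q)$, where $Q=B\times(t_0,t_1)$. The second property follows from \eqref{mushy}. Indeed, if $e(x,\cdot)$ is strictly monotone and $v(x,\cdot)$ is constant on an open interval, then $e$ lies in some $(b_j^-,b_j^+)$ there.

Fix $\eta>0$. The function $\zeta(\cdot,t_0)$ is continuous. Let $\varphi(x)$ be a mollification of it with $|\varphi-\zeta(\cdot,t_0)|\le\eta$ on $\overline B$. By Theorem \ref{local}, choose $(\zeta^\sharp,G^\sharp)\in\n T$ so that $(\zeta^\sharp|_{\partial B},G^\sharp)$ is within $\eta$ of $(\zeta-\zeta(\cdot,t_0),\,G+\Delta\varphi)$. Let $U_s$ and $G_s$ be the corresponding potentials and right sides.

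The function $U_\delta+\delta\varphi$ is a potential with right side $F+\delta(G_\delta-\Delta\varphi)$. Compare it with $W_\delta$ by Lemma \ref{max}. For $h$ take the harmonic extension from $\partial B$ of $\max_t|W_\delta-U_\delta-\delta\varphi|$, plus the maximum of this difference at $t=t_0$. By the Poisson formula and the induction hypothesis,
\begin{equation}\label{close}
\limsup_{\delta\to0}\ \max_{\frac12\overline B\times[t_0,t_1]}|\zeta_\delta-\zeta^\sharp-\varphi|\le C\eta .
\end{equation}
Since $\eta$ is arbitrary, $\zeta_\delta\to\zeta$ uniformly near $x_0$. Together with $|\zeta_\delta|\le C\sigma_O$, this shows that every sequence $\delta\to0$ has a subsequence converging uniformly on $\overline O\times[t_0,t_1]$.

\emph{Step 2: subharmonicity.} Let $\sum c_ig_i=0$ be a finite linear relation. Let $\zeta_i$ be a limit point for the direction $g_i$, the sequences being arbitrary. Put
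\[
M(x)=\max_{t_0\le t\le t_1}\Big|\sum c_i\zeta_i(x,t)\Big| .
\]
This function is continuous and vanishes on $\partial O$. Apply Step 1 to each $\zeta_i$, with the same ball and the same mollifier. By the induction hypothesis $\sum c_i\varphi_i=0$. Since $\n T$ is a linear space, the pair
\[
(\zeta^\flat,G^\flat)=\sum c_i(\zeta_i^\sharp,G_i^\sharp)
\]
is tangent, and $\|G^\flat\|_{L_{d+1}}\le C\eta$. Compare its potentials with $W$ by Lemma \ref{max}, divide by $s$, and let $s\to0$. We get
\[
\max_t|\zeta^\flat(x_0,t)|\le\frac1{|\partial B|}\int_{\partial B}\max_t|\zeta^\flat|+C\eta .
\]
Now use \eqref{close} on the left and the choice of $\zeta_i^\sharp$ on the right, and let $\eta\to0$. It follows that $M(x_0)$ is at most the mean of $M$ over $\partial B$. This holds for every $x_0\in O$ and almost every small radius, so $M=0$.

The relation $g-g=0$ shows that the limit point is unique. General relations show that it is linear in $g$. This completes the induction.\done

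\emph{Proof of Theorem \ref{T1}.} Let first $g\in C_0^\infty(\Omega\times(\ep,T))$ and $G=\int_0^tg$. Put
\[
w_\delta=\frac{v(f+\delta g)-v}\delta,\qquad z_\delta=\frac{e(f+\delta g)-e}\delta,\qquad\zeta_\delta=\int_0^tw_\delta .
\]
Then $\zeta_\delta=0$ for $t\le\ep$, and $|\zeta_\delta|\le\|G\|_{L_\infty}\sigma_\Omega$.

Fix $T'<T$. The critical points with $\ep\le t\le T'$ project onto a set $\Sigma'$ that is closed in $\Omega$ and has zero capacity. Exhaust $\Omega\setminus\Sigma'$ by increasing smooth open sets $O_k\Subset\Omega\setminus\Sigma'$. Let $h_k$ be harmonic in $O_k$ and equal to $\sigma_\Omega$ on $\partial O_k$. These functions decrease to a harmonic function $h$ on $\Omega\setminus\Sigma'$ with $0\le h\le\sigma_\Omega$. Closed sets of zero capacity are removable for bounded harmonic functions, so $h=0$.

By Lemma \ref{max}, $\zeta_\delta$ differs by at most $\|G\|_{L_\infty}h_k$ from the quotient of Proposition \ref{glue} for $O_k$. Hence $\zeta_\delta$ converges a.e. in $D$ to a limit $\zeta$ that is linear in $g$. By \eqref{energy}, $w_\delta$ converges weakly in $L_2(D)$ to $Lg:=\zeta_t$.

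We next show that $w_\delta$ converges in measure. Off $\n S$, (S3) gives $z_\delta=\beta_\delta w_\delta$ with $\beta_\delta\to\beta(v)$ locally uniformly. So
\[
(\beta(v)\partial_t-\Delta)(\zeta_\delta-\zeta)=(\beta(v)-\beta_\delta)w_\delta\to0\quad\text{in }L_{2,loc},
\]
and the interior $W_2^{2,1}$ estimate gives $w_\delta\to Lg$ in $L_{2,loc}$ there. On $\{b_j^-<e<b_j^+\}$ the estimate \eqref{mushy} applies. The sets $\{e=b_j^\pm\}$ are null: this is clear near monotone and near transversal points, and $\Sigma(f)$ is null. Thus $w_\delta\to Lg$ in $L_q(D)$ for $q<2$.

By Lemma \ref{dual},
\begin{equation}\label{lip}
\|v(f_1)-v(f_2)\|_{L_2(D)}\le C\|f_1-f_2\|_{X^*}.
\end{equation}
So $L$ extends to a bounded operator on $X^*$. Let $\delta_k\to0$, and let $g_k\in L_\infty(D)$ converge weakly in $L_2(D)$ to $g$. Then $g_k\to g$ in $X^*$. Approximating $g$ by test functions and using \eqref{lip}, we obtain
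\begin{equation}\label{hadamard}
\frac{v(f+\delta_kg_k)-v}{\delta_k}\to Lg\qquad\text{weakly in }L_2(D)\text{ and strongly in }L_q(D),\ q<2 .
\end{equation}
Since the unit ball of $L_2(D)$ is weakly compact, this implies \eqref{frechet}. Together with \eqref{lip}, it also gives the assertion about $\|v(\cdot)-\bar v\|^2_{L_2(D)}$.

It remains to derive the adjoint system. Consider pairs $\hat e_s\in b(\hat v_s)$ with $\hat v_s\in\mathring W_2^{1,0}(D)$. Suppose that $(\hat v_s-v)/s\to\hat w$ in $L_2(D)$, and that the functionals
\[
p\mapsto s^{-1}\iint\big[-(\hat e_s-e)p_t+\nabla(\hat v_s-v)\cdot\nabla p\big]
\]
converge in $X^*$ to $\ell$. Compare $\hat v_s$ with $v(f+sg)$ by Lemma \ref{dual}, for test functions $g$ tending to $\ell$. This gives $L\ell=\hat w$, and hence $\ell(L^*\psi)=\iint\psi\hat w$. We apply this to three families:
\begin{itemize}
\item $\hat v_s=v+s\varphi$, with $\varphi$ a test function supported off $\n S$, gives \eqref{adj1};
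\item $\hat e_s=e+s\varphi$ and $\hat v_s=v$, with $\varphi$ bounded and zero outside $\{b_j^-+\eta<e<b_j^+-\eta\}$, gives \eqref{adj2};
\item the family of Lemma \ref{inner} gives \eqref{adj3}.\hfill$\square$
\end{itemize}

\section{Differentiability of the Cost Functional}\label{cost}
In this section $\delta_k\downarrow0$, the sequence $\delta_kg_k$ is bounded in $L_\infty(D)$, and $g_k\to g$ weakly in $L_2(D)$. Let $(e_k,v_k)$ be the solution with source $f+\delta_kg_k$. Put $z_k=(e_k-e)/\delta_k$ and $w_k=(v_k-v)/\delta_k$.

\begin{lemma}\label{criterion}
Let $\Sigma(f)$ have zero capacity. Suppose that for every such sequence, every compact $Z'\subset Z$ and every $\eta>0$, there is an open set $O\supset Z'$ with
\begin{equation}\label{noconc}
\limsup_{k\to\infty}\int_O|w_k(\cdot,T)|\,dx\le\eta .
\end{equation}
Then the conclusions of Theorem \ref{T2} hold.
\end{lemma}

\emph{Proof.} By (S2), $\|z_k(\cdot,T)\|_{L_1}\le\|g_k\|_{L_1}$. By \eqref{hadamard}, $z_k(\cdot,T)\to z_g$ in distributions. Taking constant sequences we see that $z_g$ is a measure of total variation at most $\|g\|_{L_1}$, first for bounded $g$ and then, by continuity of $L$, for all $g\in L_2(D)$. So \eqref{gradient} defines $p\in L_\infty(D)$.

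Let $\mu=v(\cdot,T)-\Gamma$. By (S2) and (S3), $v_k(\cdot,T)\to v(\cdot,T)$ uniformly. Hence
\[
\frac{\n J(f+\delta_kg_k)-\n J(f)}{\delta_k}=2\int_\Omega\mu\,w_k(\cdot,T)\,dx+o(1).
\]
On compact subsets of $\Omega\setminus Z$ we have $w_k=z_k/\beta_k$ at time $T$, with $\beta_k\to\beta(v)$ uniformly. So for continuous $\theta$ with compact support in $\Omega\setminus Z$,
\[
\int\theta\mu\,w_k(\cdot,T)\,dx\to\int\frac{\theta\mu}{\beta(v(\cdot,T))}\,dz_g .
\]
The set $\{|\mu|\ge\eta\}$ is compact in $\Omega$. Apply \eqref{noconc} to its intersection with $Z$. It follows that $\limsup_k\int(1-\theta)|\mu w_k(\cdot,T)|\le C\eta$ whenever $0\le\theta\le1$ and $\theta=1$ on $\{|\mu|\ge\eta\}\setminus O$. Thus the difference quotients converge to $\iint pg$. By weak compactness this is \eqref{Jdiff}.

If $f$ is a minimizer, then $\iint p(\tilde f-f)\ge0$ for all $\tilde f\in\n F^R$. This gives the last assertion.\done

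\emph{Proof of Theorem \ref{T2}.} We verify \eqref{noconc}. By comparison,
\[
\bar b|w_k|\le|z_k|\le\delta_k^{-1}\big(e(f+\delta_k|g_k|)-e(f-\delta_k|g_k|)\big).
\]
At time $T$ the right side is bounded in the dual of $\mathring W_2^1(\Omega)$, by \eqref{energy}. So \eqref{noconc} holds for compact sets of zero capacity. This applies to the set of $x\in Z'$ for which $(x,T)$ is not transversal.

Near the remaining points $Z$ is a null set. It therefore suffices to show that $w_k(\cdot,T)$ is uniformly integrable near each of them. Fix $\Lambda\ge1$, and let $(\bar e,\bar v)=(e,v)(x+\Lambda\delta_k\xi,t)$. The source of this solution is at least $f-K\Lambda\delta_k$. Let $\theta\ge0$ be a smooth cutoff function, supported in the transversal neighborhood and equal to $1$ near the given point $(x,T)$.

On $A=\{e_k\ge\bar e\}\cap\operatorname{supp}\theta$ we have $w_k\ge c\Lambda$. So \eqref{energy} gives $|A|\le C\Lambda^{-2}$ and $\iint_Az_k\le C/\Lambda$. Test \eqref{kato} with $\theta$ and use $\bar e\ge e$. We obtain, for large $k$,
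\[
\frac1{\delta_k}\int\theta\,(e_k-\bar e)^+(\cdot,T)\,dx\le C\iint_A\big(z_k+|g_k|+\Lambda\big)\le\frac C\Lambda .
\]
Since $\bar v-v\le C\Lambda\delta_k$, it follows that $\int\theta\,(w_k-C\Lambda)^+(\cdot,T)\,dx\le C/\Lambda$. The opposite shift gives the same bound for $-w_k$. This is the required uniform integrability.\done

\emph{Proof of Theorem \ref{T3}.} Extend $e$, $v$ and $f$ to $t<0$ by $b(0)$, $0$ and $0$. By comparison, $e$ is nondecreasing in $t$, and $0\le e-b(0)\le t\|f\|_{L_\infty}$. In particular $v$ stays in its initial phase for small $t$. Let $\dot e\ge0$ be the almost everywhere derivative of $e$ in $t$. We show that $\dot e>0$ a.e. Then $e(x,\cdot)$ is strictly increasing for almost every $x$, and $\Sigma(f)=\emptyset$.

\emph{Step 1: off $\n S$.} Here $v\in W^{2,1}_{q,loc}$ for all finite $q$, so $\nabla v$ is locally bounded. The increments $z=e(\cdot,t+h)-e(\cdot,t)\ge0$ satisfy $z_t-\Delta(az)\ge0$, where $a$, $1/a$ and $\nabla a$ are locally bounded, uniformly for small $h$. The weak Harnack inequality \cite{Lieberman} applies to $z/h$, and so to $\dot e$.

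Suppose that $\dot e=0$ on a set of positive measure off $\n S$. Then it vanishes on a cylinder $B\times(t_1,t_2)$ off $\n S$. The vanishing propagates backward along each vertical line through $B$, since $v$ remains constant on that line and so cannot reach $\n S$. Thus $v=0$ on $B\times(0,t_2)$. But $v>0$ in $\Omega$ for small $t>0$ by the strong maximum principle, a contradiction.

\emph{Step 2: on $\n S$.} Up to a null set, $\n S$ is the union of the sets $A\times(t_1,t_2)$, where $t_1<t_2$ are rational and
\[
A=\{x:\ v(x,t_1)=v(x,t_2)=v^j\}.
\]
The function $W(\cdot,t_2)-W(\cdot,t_1)$ is constant on $A$, so its Laplacian vanishes a.e. on $A$. By \eqref{W}, $\dot e=f$ a.e. on $\n S$.

It remains to show that $\n S\cap\{f=0\}$ is null. Otherwise there are such a set $A$ and a ball $B$ with $|A\cap B|>0$ and $f=0$ on $B\times(0,t_2)$. Put $P=\int_0^{t_2}(v-v^j)^+dt$. Apply \eqref{kato} with the constant solution $(b_j^-,v^j)$ and integrate in time. In $B$ this gives
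\[
\Delta P\ge(e(\cdot,t_2)-b_j^-)^+\ge b_j\mathbf 1_{\{P>0\}} .
\]
Let $x_0\in B$ be a density point of $A$. Since $P\ge0$ is subharmonic and vanishes on $A$, the mean value inequality gives $\sup_{B_{\rho/2}(x_0)}P\le o(1)\sup_{B_\rho(x_0)}P$ as $\rho\to0$. Hence $\sup_{B_\rho(x_0)}P=o(\rho^2)$. If $x_0$ were in the closure of $\{P>0\}$, the maximum principle on that set would give $\sup_{B_\rho(x_0)}P\ge b_j\rho^2/(2d)$. So $P=0$ near $x_0$, and therefore $e\le b_j^-$ near $x_0$ for $t\le t_2$.

Let $t_*\in(0,t_1]$ be the first time at which $v(x_0,\cdot)$ equals $v^j$. Near $(x_0,t_*)$, $v$ solves a uniformly parabolic equation with zero source and attains its maximum at that point. The strong maximum principle contradicts the choice of $t_*$.

\emph{Step 3: the final time.} For almost every $T$, the map $t\mapsto v(\cdot,t)\in L_2(\Omega)$ is differentiable at $T$, and $v_t(\cdot,T)=0$ a.e. on $Z$. Fix such a $T$ and $\Lambda\ge1$. Let $A=\{(x,t)\in D: e_k(x,t)\ge e(x,t+\Lambda\delta_k)\}$. Since $f$ is nondecreasing, (S2) gives
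\[
\frac1{\delta_k}\int_\Omega\big(e_k(\cdot,T)-e(\cdot,T+\Lambda\delta_k)\big)^+dx\le\iint_A|g_k|\le C|A|^{1/2}.
\]
On $A$ we have $z_k\ge(e(x,t+\Lambda\delta_k)-e(x,t))/\delta_k$, and this quotient tends a.e. to $\Lambda\dot e$. As $z_k$ is bounded in $L_1(D)$,
\[
\limsup_{k\to\infty}|A|\le C\Lambda^{-1/2}+|\{\dot e\le\Lambda^{-1/2}\}| .
\]
The right side tends to $0$ as $\Lambda\to\infty$. The shift by $-\Lambda\delta_k$ is handled in the same way. So for every open set $O\subset\Omega$,
\[
\limsup_{k\to\infty}\int_O|w_k(\cdot,T)|\,dx\le2\Lambda\int_Ov_t(\cdot,T)\,dx+\epsilon(\Lambda),
\]
where $\epsilon(\Lambda)\to0$ independently of $O$. Choose $\Lambda$ large, and then $O\supset Z$ with $|O\setminus Z|$ small. This proves \eqref{noconc}, and Lemma \ref{criterion} applies.\done

\section{Sharpness of the Capacity Condition}\label{sharp}

\emph{Proof of Theorem \ref{T4}.} Choose $\Phi\in C_0^\infty(\Omega)$ with $\Phi\ge v^1$ and equality exactly on $\Sigma$. Let $f=-\Delta\Phi$. The solution is stationary, $v=\Phi$, and $\nabla v=0$ on $\Sigma$. So every point of $\n S=\Sigma\times(0,T]$ is critical.

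Let $N=\|f\|_{L_\infty}+1$, $t_*=\min\{T,b_1/N\}$ and $\zeta_\delta=\delta^{-1}\int_0^t(v(f+\delta)-v)$. By \eqref{energy}, $\partial_t\zeta_\delta$ is bounded in $L_2(D)$ and $\zeta_\delta(\cdot,t_*)$ is bounded in $\mathring W_2^1(\Omega)$.

For $\delta>0$ we have $e(f+\delta)\ge e\ge b_1^+$ a.e. Hence $\bar b^{-1}\partial_t\zeta_\delta-\Delta\zeta_\delta\ge t$. So $\zeta_\delta(\cdot,t_*)$ lies above a fixed function that is continuous and positive in $\Omega$.

For $-1<\delta<0$, the pair $(b_1^+-Nt,\,v^1)$ is a subsolution up to time $t_*$. So $v^1\le v(f+\delta)\le\Phi$ there, and the continuous function $\zeta_\delta(\cdot,t_*)$ vanishes on $\Sigma$.

If the derivative existed, $\zeta_\delta(\cdot,t_*)$ would have a single weak limit in $\mathring W_2^1(\Omega)$. Inequalities that hold quasi-everywhere are preserved under weak limits. The limit would therefore be both positive and zero quasi-everywhere on $\Sigma$. This is impossible, because $\Sigma$ has positive capacity.\done

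\end{document}
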